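\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\conc{{}^\frown}
\newcommand\gch{\textsf{\textup{GCH}}}
\renewcommand\restriction{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\p}{P}

\title{Souslin trees from predictions across gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short, self-contained proofs of two theorems of Brodsky and Rinot. The first obtains an $\aleph_2$-Souslin tree with an $\omega$-ascent path from $\gch$ and $\square(\aleph_2)$. The second obtains a Souslin tree at an inaccessible cardinal from a weak guessing hypothesis. The proofs use no indexed squares, club-guessing theorems, diamonds or elementary submodels. In the first theorem, the ascent path comes out with width $\aleph_1$ and with finite exceptional sets.
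\end{abstract}
\maketitle

\section{Introduction}

Jensen's construction of higher Souslin trees \cite{Jen72} has two components. A coherent sequence of clubs carries the recursion through limit levels, and a $\diamondsuit$-sequence anticipates the antichains. For a long time, constructions of this kind also needed a nonreflecting stationary set. This includes Baumgartner's construction, from $\gch+\square_{\aleph_1}$, of an $\aleph_2$-Souslin tree with an ascent path (see \cite{Dev83}).

Recall that a \emph{$\mu$-ascent path} through a tree $T$ of height $\kappa$ is a sequence of functions $\langle p_\alpha:\mu\to T_\alpha\mid\alpha<\kappa\rangle$ such that, whenever $\gamma<\alpha<\kappa$, the set
$$\{i<\mu\mid p_\gamma(i)\text{ is not below }p_\alpha(i)\}$$
is bounded in $\mu$. We call the path \emph{cofinite} if all of these sets are finite. Cofinite paths are the $\mathcal F^{\mathrm{fin}}_\mu$-ascent paths of \cite{BR17b}.

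The microscopic approach of Brodsky and Rinot \cite{BR17a} removed the need for nonreflection, and Rinot \cite{Rin17} used it to get a $\lambda^+$-Souslin tree from $\gch+\square(\lambda^+)$ for every uncountable $\lambda$. In \cite{BR21}, Brodsky and Rinot added an ascent path to this result, and showed that their approach can do without $\diamondsuit$. Our purpose is to give simpler proofs of the two main theorems of that paper.

\subsection{The two theorems}

\begin{thma}
Let $\lambda$ be an infinite cardinal such that $\lambda^{\aleph_0}=\lambda$, $2^\lambda=\lambda^+$ and $\square(\lambda^+)$ holds. Then some $\lambda^+$-Souslin tree has a cofinite $\lambda$-ascent path.
\end{thma}

Restricting the path to its first $\mu$ coordinates gives a $\mu$-ascent path for every infinite $\mu\le\lambda$. The case $(\lambda,\mu)=(\aleph_1,\aleph_0)$ yields \cite[Theorem~A]{BR21}. Its general form, \cite[Corollary~6.12]{BR21}, which treats regular $\mu<\lambda$ with $\lambda^\mu=\lambda$, follows as well. The next statement is \cite[Theorem~B]{BR21}.

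\begin{thmb}
Let $\kappa$ be strongly inaccessible, let $E\s E^\kappa_{>\omega}$ be stationary and nonreflecting, and let $A_\alpha$ be a cofinal subset of $\alpha$ for each $\alpha\in E$. Assume that to each cofinal $B\s\kappa$ there corresponds an $\alpha\in E$ such that $\min(A_\alpha\setminus(\delta+1))\in B$ for stationarily many $\delta<\alpha$. Then a $\kappa$-Souslin tree exists.
\end{thmb}

\subsection{Relation to earlier proofs}
The ascent path of \cite{BR21} is reached in several stages. A theorem of Lambie-Hanson and L\"ucke \cite{LL18} turns $\square(\lambda^+)$ into an indexed square. That square is modified to guess clubs, using \cite{BR19a}, and then to hit cofinal sets. Gregory's theorem on $\diamondsuit$ \cite{Gre76} is used to improve the hitting. The outcome is converted into a principle $\p^\bullet$ about elementary submodels, from which the tree is built.

We know of no later simplification. The ascent path of \cite[Lemma~6.3]{RYY23} again comes from an indexed principle, and \cite{HRY26} quotes the result from \cite{BR21}. Even the short argument of \cite{Rin19}, which produces no ascent path, uses club guessing and $\diamondsuit^*$.

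Two observations allow us to work with the given square sequence, unmodified.

$\br$ Sealing an antichain does not require the points of a club to land in a prescribed set. It suffices that two consecutive points be far apart, and that we predict what to do between them. Every $\square(\kappa)$-sequence has such long gaps, by one application of Fodor's lemma.

$\br$ Place the $i^{\text{th}}$ coordinate of the ascent path above the $i^{\text{th}}$ node of level~$1$. A large antichain may be assumed to lie above a single such node, so each step towards sealing it disturbs at most one coordinate. This makes the indexed square unnecessary, and it is the reason that the path is cofinite.

The other ideas are borrowed. Building branches by steps that do not depend on their destination is the microscopic approach of \cite{BR17a,BR19b}. Steering an ascent path along coherent clubs, with a few coordinates diverted at each step, goes back to the constructions in \cite{Dev83,BR17b}, which have stronger hypotheses. The sources of the lemmas of Section~\ref{ladders} are given there.

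Theorem~A is proved in Subsections \ref{fromsquare}, \ref{basic} and \ref{ascent}, and Theorem~B in Subsections \ref{nodiamond} and \ref{basic}. Subsection~\ref{further}, which neither proof needs, recovers the rigid version of Theorem~B and the general $\diamondsuit$-free existence theorem of \cite{BR21}. We do not treat the free and the homogeneous trees of that paper.

\subsection{Conventions and notation}
The letter $\kappa$ always denotes a regular uncountable cardinal. An ordinal $\delta$ is a \emph{limit point} of a set $C$ if $\sup(C\cap\delta)=\delta>0$, and $\acc(C)$ is the set of limit points of $C$ that belong to $C$. The set of ordinals below $\kappa$ of cofinality $\omega$ is $E^\kappa_\omega$, and $E^\kappa_{>\omega}$ and $E^\kappa_{\ge\chi}$ have the analogous meanings. A set $E\s\kappa$ is \emph{nonreflecting} if every $\alpha\in E^\kappa_{>\omega}$ has a club disjoint from $E$.

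Our trees are sets $T\s{}^{<\kappa}\kappa$, closed under initial segments and ordered by inclusion. We write $T_\alpha:=T\cap{}^\alpha\kappa$ and $T\restriction\alpha:=T\cap{}^{<\alpha}\kappa$. Such a tree is \emph{$\kappa$-Souslin} if it has height $\kappa$ and has no chain or antichain of size $\kappa$. The result of appending $i$ to a sequence $t$ is $t\conc i$.

\section{Ladder systems and predictors}\label{ladders}

A \emph{gap} of a set of ordinals $C$ is a pair $(\gamma,\beta)$ with $\gamma\in C$ and $\beta=\min(C\setminus(\gamma+1))$.

\begin{defn}\label{system}
A \emph{ladder system} is a sequence $\langle\mathcal C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ such that:
\begin{enumerate}
\item $\mathcal C_\alpha$ is a nonempty family of fewer than $\kappa$ clubs in $\alpha$;
\item if $C\in\mathcal C_\alpha$ and $\beta\in\acc(C)$, then some member of $\mathcal C_\beta$ differs from $C\cap\beta$ by a bounded subset of $\beta$.
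\end{enumerate}
\end{defn}

\begin{defn}\label{predictor}
Fix a ladder system and a function $h:\kappa\times\kappa\to\kappa$. Given $g:\kappa\to\kappa$, a pair $\gamma<\beta$ is \emph{$g$-good} if
$$h(\gamma,\beta)=g(\gamma)<\beta.$$
An ordinal $\alpha\in\acc(\kappa)$ \emph{catches} $g$ if every $C\in\mathcal C_\alpha$ has cofinally many $g$-good gaps. We call $h$ a \emph{predictor} if every $g:\kappa\to\kappa$ is caught by some ordinal.
\end{defn}

\subsection{A predictor for a square sequence}\label{fromsquare}
A \emph{$\square(\kappa)$-sequence} is a sequence $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ such that $C_\alpha$ is a club in $\alpha$, $C_\beta=C_\alpha\cap\beta$ for all $\beta\in\acc(C_\alpha)$, and there is no \emph{thread}, that is, no club $C\s\kappa$ with $C\cap\alpha=C_\alpha$ for all $\alpha\in\acc(C)$. The principle $\square(\kappa)$ states that such a sequence exists. We regard the sequence as a ladder system with $\mathcal C_\alpha=\{C_\alpha\}$.

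The first lemma is a form of the amenability of square sequences \cite{BR19a}.

\begin{lemma}\label{long}
Let $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ be a $\square(\kappa)$-sequence and let $g:\kappa\to\kappa$. Then, for some $\alpha\in E^\kappa_\omega$, cofinally many gaps $(\gamma,\beta)$ of $C_\alpha$ satisfy $g(\gamma)<\beta$.
\end{lemma}
\begin{proof}
Let $D$ be the club of all $\delta<\kappa$ with $g[\delta]\s\delta$. If a point of $D$ lies strictly inside a gap $(\gamma,\beta)$, then $g(\gamma)<\beta$. So, if the lemma fails, then for each $\alpha\in E^\kappa_\omega$ there is an $\varepsilon<\alpha$ with $D\cap[\varepsilon,\alpha)\s C_\alpha$. By Fodor's lemma, one $\varepsilon$ serves all $\alpha$ in a stationary $S\s E^\kappa_\omega\cap\acc(D)$. For $\alpha<\alpha'$ in $S$ we get $\alpha\in\acc(C_{\alpha'})$, and hence $C_\alpha=C_{\alpha'}\cap\alpha$. Then $\bigcup_{\alpha\in S}C_\alpha$ is a thread, which is a contradiction.
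\end{proof}

We include the standard proof of the following classical result.

\begin{fact}[Engelking--Kar\l owicz, \cite{EK65}]\label{ek}
If $\lambda=\lambda^{\aleph_0}$ is infinite, then there are functions $f_j:\lambda^+\to\lambda$, for $j<\lambda$, such that every countable partial function from $\lambda^+$ to $\lambda$ is contained in one of them.
\end{fact}
\begin{proof}
Fix distinct sets $r_\beta\s\lambda$ for $\beta<\lambda^+$. There are $\lambda$ pairs $(a,q)$ in which $a\s\lambda$ is countable and $q:\mathcal P(a)\to\lambda$ is zero outside a countable set. To each pair attach the function $\beta\mapsto q(r_\beta\cap a)$. Given a countable partial function $f$, choose $a$ so that $\beta\mapsto r_\beta\cap a$ is injective on $\dom(f)$, and then choose $q$ to match $f$.
\end{proof}

The next proof uses the diagonalization over an Engelking--Kar\l owicz family from \cite{Rin19} and \cite[Theorem~4.44]{BR21}, with Lemma~\ref{long} in place of club guessing.

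\begin{lemma}\label{squarepredictor}
If $\lambda^{\aleph_0}=\lambda$ and $\kappa=\lambda^+=2^\lambda$, then every $\square(\kappa)$-sequence has a predictor.
\end{lemma}
\begin{proof}
Let $\langle u_\xi\mid\xi<\kappa\rangle$ list ${}^\lambda\kappa$, with each member occurring cofinally often. Fix surjections $\pi_\beta:\lambda\to\beta+1$ for $\beta<\kappa$, and functions $f_j$ as in Fact~\ref{ek}. We claim that one of the functions
$$h_j(\gamma,\beta):=u_{\pi_\beta(f_j(\beta))}(j)\qquad(j<\lambda)$$
is a predictor. If not, then for each $j$ pick $g_j$ witnessing that $h_j$ fails. For $\gamma<\kappa$, choose $g(\gamma)>\sup_{j<\lambda}g_j(\gamma)$ with $u_{g(\gamma)}=\langle g_j(\gamma)\mid j<\lambda\rangle$.

By Lemma~\ref{long}, some $C_\alpha$ has an increasing cofinal sequence of gaps $\langle(\gamma_n,\beta_n)\mid n<\omega\rangle$ with $g(\gamma_n)<\beta_n$. Choose $j$ such that $\pi_{\beta_n}(f_j(\beta_n))=g(\gamma_n)$ for all $n$. Then
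$$h_j(\gamma_n,\beta_n)=u_{g(\gamma_n)}(j)=g_j(\gamma_n)<\beta_n$$
for all $n$, contrary to the choice of $g_j$.
\end{proof}

\subsection{A predictor at an inaccessible}\label{nodiamond}
The next lemma is an elementary form of the coding idea behind \cite[Theorem~5.13]{BR21}.

\begin{lemma}\label{sparse}
If $\kappa^{<\kappa}=\kappa$, then there is an $h:\kappa\times\kappa\to\kappa$ with the following property. For every $g:\kappa\to\kappa$, there is a cofinal $B\s\kappa$ such that all pairs $\gamma<\beta$ with $\beta\in B$ and $\gamma\le\sup(B\cap\beta)$ are $g$-good.
\end{lemma}
\begin{proof}
Let $\langle u_\beta\mid\beta<\kappa\rangle$ list ${}^{<\kappa}\kappa$, with each member occurring cofinally often. Put $h(\gamma,\beta):=u_\beta(\gamma)$ when this is defined, and $h(\gamma,\beta):=0$ otherwise. Given $g$, choose the elements of $B$ in increasing order. If $\delta$ is the supremum of those chosen so far, let the next one be some $\beta>\delta$ with $u_\beta=g\restriction(\delta+1)$ and $g[\delta+1]\s\beta$.
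\end{proof}

We apply this to essentially the ladder system of \cite[Theorem~4.28]{BR21}.

\begin{lemma}\label{inaccessible}
Under the hypotheses of Theorem~B, there is a ladder system with a predictor. Moreover, $|\mathcal C_\alpha|=1$ for all $\alpha\in E$, and every $g:\kappa\to\kappa$ is caught by a member of $E$.
\end{lemma}
\begin{proof}
For $\alpha\in E$, fix a club $D_\alpha\s\alpha\setminus E$ consisting of limit points of $A_\alpha$. For $\delta\in D_\alpha$, the ordinal $\delta^\alpha:=\min(A_\alpha\setminus(\delta+1))$ is smaller than the next point of $D_\alpha$. Therefore
$$C_\alpha:=D_\alpha\cup\{\delta^\alpha\mid\delta\in D_\alpha\}$$
is a club in $\alpha$, $\acc(C_\alpha)\cap E=\emptyset$, and each $(\delta,\delta^\alpha)$ is a gap of $C_\alpha$. Put $\mathcal C_\alpha:=\{C_\alpha\}$.

For $\alpha\in\acc(\kappa)\setminus E$, let $\mathcal C_\alpha$ be the family of all clubs $C$ in $\alpha$ with $\acc(C)\cap E=\emptyset$. It is nonempty by nonreflection (if $\cf(\alpha)=\omega$, take $C$ of order-type $\omega$), and its size is at most $2^{|\alpha|}<\kappa$. For any $\alpha$, any $C\in\mathcal C_\alpha$ and any $\beta\in\acc(C)$, we have $\beta\notin E$ and so $C\cap\beta\in\mathcal C_\beta$. Thus we have a ladder system.

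Take $h$ from Lemma~\ref{sparse}. Given $g$, take $B$ from the same lemma, and let $\alpha\in E$ correspond to $B$ as in Theorem~B. Then $B\cap\alpha$ is cofinal in $\alpha$, so the limit points of $B$ in $D_\alpha$ form a club in $\alpha$. Cofinally many $\delta$ in this club satisfy $\delta^\alpha\in B$. For each of them $\delta\le\sup(B\cap\delta^\alpha)$, so the gap $(\delta,\delta^\alpha)$ is $g$-good.
\end{proof}

\section{Building the trees}

\subsection{The basic construction}\label{basic}

\begin{thm}\label{tree}
If $\kappa^{<\kappa}=\kappa$ and some ladder system $\langle\mathcal C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ has a predictor $h$, then there is a $\kappa$-Souslin tree.
\end{thm}
\begin{proof}
Fix an infinite cardinal $\theta<\kappa$. An \emph{instruction} is a partial function $e$ from ${}^{<\kappa}\kappa$ to itself such that $|e|<\kappa$ and $t\s e(t)$ for all $t\in\dom(e)$. It is \emph{local} if, for some $i<\theta$, all members of $\dom(e)$ extend $\langle i\rangle$. As $\kappa^{<\kappa}=\kappa$, we may fix a list $\langle e_\xi\mid\xi<\kappa\rangle$ of instructions in which every local instruction occurs cofinally often.

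By recursion on $\alpha<\kappa$, we define a level $T_\alpha\s{}^\alpha\kappa$ of size less than $\kappa$, and then a map $s_\alpha:T\restriction\alpha\to T_\alpha$ with $t\s s_\alpha(t)$. Say that a sequence $u$ \emph{obeys} a pair $(\gamma,\beta)$ if $u\restriction\beta=s_\beta(u\restriction\gamma)$.

$\br$ Put $T_0:=\{\emptyset\}$ and $T_{\alpha+1}:=\{t\conc i\mid t\in T_\alpha,\ i<\max\{\alpha,\theta\}\}$.

$\br$ For $\alpha\in\acc(\kappa)$, let $T_\alpha$ consist of those $u:\alpha\to\kappa$ whose proper initial segments are in $T\restriction\alpha$ and which, for some $C\in\mathcal C_\alpha$, obey all sufficiently high gaps of $C$.

\begin{claim}\label{branch}
Let $\alpha\in\acc(\kappa)$, $C\in\mathcal C_\alpha$, $\gamma\in C$ and $x\in T_\gamma$. There is a unique $b^C_x\in T_\alpha$ that extends $x$ and obeys every gap of $C\setminus\gamma$.
\end{claim}
\begin{proof}
Climb along $C\setminus\gamma$, starting from $x$. Cross each gap $(\delta,\beta)$ by applying $s_\beta$, and take unions at limit points. The union formed at a limit point $\beta\le\alpha$ obeys all gaps of $C\cap[\gamma,\beta)$. By Definition~\ref{system}(2), or trivially if $\beta=\alpha$, it obeys all sufficiently high gaps of a member of $\mathcal C_\beta$, and so it belongs to $T_\beta$. Uniqueness holds because every step was forced.
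\end{proof}

Every node of a limit level $T_\alpha$ has the form $b^C_x$, so $|T_\alpha|\le|\mathcal C_\alpha|\cdot|T\restriction\alpha|<\kappa$. Also, every $t\in T\restriction\alpha$ has an extension in $T_\alpha$: apply the claim to $x:=s_\gamma(t)$ for some $\gamma\in C$ above $\dom(t)$. Both assertions are clear at successor levels.

It remains to define $s_\alpha$. Given $\gamma<\alpha$ and $t\in T_\gamma$, consult $e:=e_{h(\gamma,\alpha)}$.
\begin{enumerate}
\item[(a)] If $t\in\dom(e)$ and $e(t)\in T\restriction\alpha$, choose $s_\alpha(t)\in T_\alpha$ extending $e(t)$.
\item[(b)] Otherwise, choose any $s_\alpha(t)\in T_\alpha$ extending $t$.
\end{enumerate}
This ends the recursion. Let $T:=\bigcup_{\alpha<\kappa}T_\alpha$.

\begin{claim}\label{execute}
For each $\gamma<\kappa$, let $d_\gamma$ be an instruction that maps a subset of $T_\gamma$ into $T$ and occurs cofinally often in the list. Then there is a $g:\kappa\to\kappa$ such that $d_\gamma(t)\s s_\beta(t)$ whenever $(\gamma,\beta)$ is $g$-good and $t\in\dom(d_\gamma)$.
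\end{claim}
\begin{proof}
Choose $g(\gamma)$ with $e_{g(\gamma)}=d_\gamma$, so large that $\im(d_\gamma)\s T\restriction g(\gamma)$. If $(\gamma,\beta)$ is $g$-good and $t\in\dom(d_\gamma)$, then $s_\beta(t)$ was chosen by (a) with $e=d_\gamma$.
\end{proof}

Suppose that $T$ has an antichain of size $\kappa$. As $\theta<\kappa$, there is an $i<\theta$ for which the cone $K:=\{t\in T\mid\langle i\rangle\s t\}$ contains such an antichain. Extend it to a maximal antichain $A$ of $K$. Each node of $K$ is comparable with a member of $A$. So, for each $\gamma$, there is a local instruction $d_\gamma:K\cap T_\gamma\to K$ all of whose values extend members of $A$. Take $g$ from Claim~\ref{execute}, and let $\alpha$ catch $g$.

By the definition of $T_\alpha$, each $u\in K\cap T_\alpha$ obeys some $g$-good gap $(\gamma,\beta)$ with $\gamma>0$. Hence
$$d_\gamma(u\restriction\gamma)\s s_\beta(u\restriction\gamma)\s u,$$
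and $u$ extends a member of $A$. Since $A$ is an antichain, it follows that $A\s T\restriction(\alpha+1)$. This contradicts $|A|=\kappa$.

Finally, a chain of size $\kappa$ would have a union $b:\kappa\to\kappa$. Choosing for each $\alpha$ an immediate successor of $b\restriction\alpha$ other than $b\restriction(\alpha+1)$ would produce an antichain of size $\kappa$. So $T$ is $\kappa$-Souslin.
\end{proof}

\begin{proof}[Proof of Theorem~B]
An inaccessible $\kappa$ satisfies $\kappa^{<\kappa}=\kappa$. Apply Lemma~\ref{inaccessible} and Theorem~\ref{tree}.
\end{proof}

\subsection{Adding an ascent path}\label{ascent}
We now use the freedom left by case (b).

\begin{thm}\label{path}
Suppose that $\kappa^{<\kappa}=\kappa$ and that a $\square(\kappa)$-sequence $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ has a predictor $h$. Then, for every infinite cardinal $\theta<\kappa$, some $\kappa$-Souslin tree has a cofinite $\theta$-ascent path.
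\end{thm}
\begin{proof}
Deleting $0$ from each $C_\alpha$ preserves the hypotheses, so assume $0\notin C_\alpha$. Run the construction of Theorem~\ref{tree} with a list consisting only of local instructions. After defining $T_\alpha$, and before choosing $s_\alpha$, define $p_\alpha:\theta\to T_\alpha$ as follows:
\begin{itemize}
\item $p_0(i):=\emptyset$ and $p_{\gamma+1}(i):=p_\gamma(i)\conc i$;
\item for $\alpha\in\acc(\kappa)$, $p_\alpha(i):=b^{C_\alpha}_x$, where $x:=p_{\min(C_\alpha)}(i)$.
\end{itemize}
Note that $p_\alpha(i)$ extends $\langle i\rangle$ for all $\alpha>0$. In case (b), if $t$ is nonempty and $t\s p_\alpha(t(0))$, make the choice $s_\alpha(t):=p_\alpha(t(0))$. The resulting tree is $\kappa$-Souslin, as the proof of Theorem~\ref{tree} allowed arbitrary choices there.

Write $p\le^*p'$ if $p(i)\s p'(i)$ for all but finitely many $i<\theta$. This relation is transitive. We show by induction on $\alpha$ that $p_\gamma\le^*p_\alpha$ for all $\gamma<\alpha$. The successor step is immediate. For $\alpha\in\acc(\kappa)$, it suffices by transitivity to prove $p_\beta\le^*p_\alpha$ for all $\beta\in C_\alpha$, which we do by an inner induction on $\beta$.

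$\br$ If $\beta=\min(C_\alpha)$, then $p_\beta(i)\s p_\alpha(i)$ for all $i$, by definition.

$\br$ If $\beta\in\acc(C_\alpha)$, then $C_\beta=C_\alpha\cap\beta$. The uniqueness in Claim~\ref{branch} gives $p_\beta(i)=p_\alpha(i)\restriction\beta$ for all $i$.

$\br$ Otherwise, $(\gamma,\beta)$ is a gap of $C_\alpha$ for some $\gamma>0$. All but finitely many $i$ satisfy
$$p_\gamma(i)\s p_\alpha(i),\qquad p_\gamma(i)\s p_\beta(i),\qquad p_\gamma(i)\notin\dom(e_{h(\gamma,\beta)}).$$
Indeed, the first condition comes from the inner induction, the second comes from the outer one, and the third fails for at most one $i$ because the instruction is local. For such an $i$, the node $s_\beta(p_\gamma(i))$ was chosen by (b) to be $p_\beta(i)$. As $p_\alpha(i)$ obeys $(\gamma,\beta)$, we conclude that
\[p_\alpha(i)\restriction\beta=s_\beta(p_\gamma(i))=p_\beta(i).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~A]
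For $\kappa:=\lambda^+$ we have $\kappa^{<\kappa}=2^\lambda=\kappa$. Apply Lemma~\ref{squarepredictor}, and then Theorem~\ref{path} with $\theta:=\lambda$.
\end{proof}

\subsection{Further features}\label{further}
An \emph{ascending path of width $\Lambda$} through $T$ is a sequence $\langle f_\alpha:\Lambda\to T_\alpha\mid\alpha<\kappa\rangle$ such that, whenever $\gamma<\alpha$, some value of $f_\alpha$ extends some value of $f_\gamma$. A tree is \emph{rigid} if it has no automorphism other than the identity. The following refinement of Theorem~B is \cite[Corollary~6.18]{BR21}.

\begin{cor}
Assume the hypotheses of Theorem~B, with $E\s E^\kappa_{\ge\lambda}$ for a regular uncountable $\lambda<\kappa$. Then some rigid $\kappa$-Souslin tree has no ascending path of width less than $\lambda$.
\end{cor}
\begin{proof}
Build $T$ from the system of Lemma~\ref{inaccessible}, with $\theta:=\lambda$ and with a list in which every instruction occurs cofinally often. Given $\langle d_\gamma\mid\gamma<\kappa\rangle$ as in Claim~\ref{execute}, let $\alpha\in E$ catch the resulting $g$. The values of $g$, and hence $\alpha$, may be taken above any prescribed ordinal below $\kappa$. As $|\mathcal C_\alpha|=1$ and $\cf(\alpha)\ge\lambda$, we get:
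\begin{itemize}
\item[$(*)$] If $U\s T_\alpha$ and $|U|<\lambda$, then there are cofinally many $\gamma<\alpha$ such that $d_\gamma(u\restriction\gamma)\s u$ for every $u\in U$ with $u\restriction\gamma\in\dom(d_\gamma)$.
\end{itemize}

Suppose that $\langle f_\gamma\mid\gamma<\kappa\rangle$ is an ascending path of width less than $\lambda$. For $t\in T_\gamma$, let $d_\gamma(t)$ be an immediate successor of $t$ outside $\im(f_{\gamma+1})$. By $(*)$ with $U:=\im(f_\alpha)$, there is a $\gamma<\alpha$ such that no value of $f_\alpha$ extends a value of $f_{\gamma+1}$. This is a contradiction.

Suppose that $\pi$ is an automorphism of $T$ and $\pi(x)\ne x$. For each $t\in T_\gamma$ extending $x$, put $d_\gamma(t):=t\conc0$ and $d_\gamma(\pi(t)):=\pi(t\conc1)$. These clauses do not conflict, since $x$ and $\pi(x)$ are incomparable. Take $\alpha>\dom(x)$ satisfying $(*)$, and $u\in T_\alpha$ extending $x$. Using $U:=\{u,\pi(u)\}$, we find $t$ with $t\conc0\s u$ and $\pi(t\conc1)\s\pi(u)$. Then $u$ extends both $t\conc0$ and $t\conc1$, which is impossible.
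\end{proof}

A tree is \emph{$\chi$-complete} if it is closed under unions of chains of size less than $\chi$. The assumption on $\vec{\mathcal C}$ below is an immediate consequence of the principle $\p^-(\kappa,\kappa,{}_\chi{\sqsubseteq^*},1,\{E^\kappa_{\ge\chi}\},\kappa)$ of \cite{BR21}. So we recover the $\diamondsuit$-free existence theorem obtained there by combining Theorems 5.13 and 6.8.

\begin{cor}
Suppose that $\kappa^{<\kappa}=\kappa$, that $\chi<\kappa$ is infinite and regular, and that $\nu^{<\chi}<\kappa$ for all $\nu<\kappa$. Let $\vec{\mathcal C}$ be as in Definition~\ref{system}, with (2) required only when $\cf(\beta)\ge\chi$. Assume that for each cofinal $B\s\kappa$ there is an $\alpha\in E^\kappa_{\ge\chi}$ such that every $C\in\mathcal C_\alpha$ has cofinally many gaps with both ends in $B$. Then there is a $\chi$-complete $\kappa$-Souslin tree.
\end{cor}
\begin{proof}
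With $h$ from Lemma~\ref{sparse}, every $g$ is caught by an ordinal in $E^\kappa_{\ge\chi}$. Repeat the construction of Theorem~\ref{tree} with one change. If $\alpha\in\acc(\kappa)$ and $\cf(\alpha)<\chi$, put into $T_\alpha$ every $u:\alpha\to\kappa$ whose proper initial segments are in $T\restriction\alpha$. There are at most $|T\restriction\alpha|^{\cf(\alpha)}<\kappa$ of these, and the tree becomes $\chi$-complete. Claim~\ref{branch} still holds, since a union formed at a limit point of cofinality less than $\chi$ is now in the tree automatically. The antichain argument takes place at a level in $E^\kappa_{\ge\chi}$, and is unchanged.
\end{proof}

\section{An open problem}

The hypothesis $\lambda^{\aleph_0}=\lambda$ entered the proof of Theorem~A only through Fact~\ref{ek}. This suggests the following relative of \cite[Question~7.2]{BR21}.

\begin{q}
Suppose that $\lambda$ is uncountable, $2^\lambda=\lambda^+$ and $\square(\lambda^+)$ holds. Must some $\square(\lambda^+)$-sequence have a predictor?
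\end{q}

\end{document}
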